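# The minimum inverse participation ratio of the hierarchical Anderson model at weak disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how $P_{\min}(W)$, the minimum over energy of the averaged inverse participation ratio, vanishes in the hierarchical Anderson model with Gaussian disorder of strength $W$ and hopping exponent $\alpha>1$. Numerical work suggested a power law $(W-W_c)^{\pi_2}$ with $W_c>0$. We prove that $W_c=0$ and that there are two different laws. For $\alpha>3/2$, $P_{\min}$ is of exact order $W^{2/(2\alpha-3)}$. For $1<\alpha<3/2$, $P_{\min}=\exp[-(2S/3+o(1))/W^2]$, where $S$ is the optimal constant in a hierarchical Sobolev inequality. The factor $2/3$ comes from a competition between large band states and rare small states. At $\alpha=3/2$, $P_{\min}$ is positive but decays faster than any power of $W$.

## I. Introduction

Hierarchical models are a testing ground for the theory of Anderson localization [1] because their renormalization group is exact. The hierarchical Anderson model (HAM) of Bovier [2] has on-site disorder and deterministic hopping that decays with an exponent $\alpha>1$. Its spectral dimension is $2/(\alpha-1)$. Spectral localization was first proved in special cases [3,4], and Monthus and Garel argued that all states are localized [5].

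Metz, Leuzzi, Parisi and Sacksteder [6] computed the averaged inverse participation ratio (IPR) numerically. They fitted its minimum over energy to $A(W-W_c)^{\pi_2}$ and inferred a transition at $W_c>0$. A later study [7] estimated the scale at which perturbation theory fails for $\alpha>3/2$, and predicted no such failure for $\alpha<3/2$.

Von Soosten and Warzel [8,9] proved pure point spectrum for all $\alpha>1$. They also proved that the IPR is positive under a hypothesis on the renormalized densities, which they verified for Gaussian disorder when $\alpha>3/2$. Their results leave the Gaussian case $\alpha\le3/2$ open and give no law for $P_{\min}(W)$. For translation-invariant models of high effective dimension, nonrigorous instanton calculations show that rare fluctuations put an exponentially small density of states (DOS) at the band edge and round off the apparent transition [10–12].

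Here we prove the weak-disorder law of $P_{\min}$ for every $\alpha\ne3/2$. We know of no earlier statement of the factor $2/3$ in it. The recursion we use is that of Refs. [2,5,6], and the role of rare states is anticipated in Refs. [10–12]. The invariance of Cauchy laws comes from Refs. [3–5], and the strategy of renormalizing into a strong-disorder regime from Ref. [8].

## II. The hierarchical Anderson model

Divide $2^N$ sites into nested dyadic blocks. A block of level $p$ has $2^p$ sites, and $Q_p$ is the projection that averages over these blocks. The Hamiltonian of Ref. [6] is

$$\mathcal H_N=-v+\sum_{p=1}^N V_p\,(2^pQ_p-1),\qquad V_p=2^{-\alpha(p-1)},\tag{1}$$

where the $v_x$ are independent centered Gaussians of standard deviation $W$. Put

$$\nu=\alpha-1,\qquad a_p=2^pV_p,\qquad \kappa_j=\sum_{p>j}a_p=\frac{2\cdot2^{-\nu j}}{1-2^{-\nu}} .$$

For a block $B$ of level $j$, define on $\ell^2(B)$

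$$A_B=\kappa_0-\sum_{p\le j}a_pQ_p+v.\tag{2}$$

The operator $A_N$ of the whole system equals a constant minus $\mathcal H_N$. We use its energy variable $\lambda$. The pure bands lie at $\lambda=\kappa_j$ and accumulate at the edge $\lambda=0$.

With $(\lambda_i,\psi_i)$ the normalized eigenpairs of $A_N$, set

$$\rho=2^{-N}\mathbb E\sum_i\delta(\lambda-\lambda_i),\qquad \Pi=2^{-N}\mathbb E\sum_i\|\psi_i\|_4^4\,\delta(\lambda-\lambda_i),\qquad P=\frac\Pi\rho .\tag{3}$$

These are continuous functions of $\lambda$, as one sees by integrating over the mean of $v$. We let $P_{\min}(W)$ denote any limit point of $\inf_{\lambda\in\mathbb R}P(\lambda)$ as $N\to\infty$.

The infinite-volume kinetic energy is $K=\sum_{j\ge0}\kappa_j(Q_j-Q_{j+1})$, with $Q_0=1$. Define

$$S=\frac12\inf_{\chi}\frac{\langle\chi,K\chi\rangle^2}{\|\chi\|_4^4},\tag{4}$$

where the infimum runs over nonzero finitely supported $\chi$. Replacing $\chi$ by $\chi-Q_k\chi$ with $k\to\infty$ shows that one may require $\sum_x\chi(x)=0$. The constant $S$ is the least cost $\|v\|^2/2$ of pulling a state beyond the pure edge.

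A function that is constant on level-$j$ blocks satisfies $\|\cdot\|_4\le2^{-j/4}\|\cdot\|_2$. Summing over $j$ with Cauchy–Schwarz gives, for $\nu<1/2$,

$$\tfrac12\kappa_0^2\,(1-2^{\nu-1/2})^2\le S\le\tfrac12\kappa_0^2 .$$

Constants $C,c>0$ never depend on $N$, $W$ or the level of a block.

## III. Renormalization equations for the resolvent

For $B$ of level $j$, let $e_B=2^{-j/2}1_B$ and

$$X_B=\frac1{\langle e_B,(A_B-\lambda)^{-1}e_B\rangle},\qquad u_B=X_B(A_B-\lambda)^{-1}e_B,\qquad D_B=\|u_B\|^2\ge1 .\tag{5}$$

Differentiation gives $\partial_\lambda X_B=-D_B$ and $\partial X_B/\partial v_x=u_B(x)^2$. We write $X_j,D_j$ for a generic level-$j$ copy, and ignore degenerate configurations of probability zero.

If $B$ has halves $B',B''$ of level $j$, then $A_B=A_{B'}\oplus A_{B''}-a_{j+1}e_Be_B^T$. Hence

$$X_B=\frac{2X'X''}{X'+X''}-a_{j+1},\qquad u_B|_{B'}=\frac{U'}{\sqrt2}\,u_{B'},\qquad U'=\frac{2X''}{X'+X''}.\tag{6}$$

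Higher levels act on $B$ only through $e_B$, so an eigenvector $\psi$ equals $\langle e_B,\psi\rangle u_B$ on $B$. Define boundary conditions by $t=0$ for the whole system and

$$\frac1{t_{B'}}=\frac2{t_B+a_{j+1}}-\frac1{X_{B''}} .\tag{7}$$

Then $t_B$ depends only on the potential outside $B$, and $\lambda$ is an eigenvalue exactly when $X_B=t_B$.

On a level-$j$ block write $v=v_\perp+\omega$, where $\omega$ is the block mean. It is independent of $v_\perp$ and has a Gaussian density $\phi_j$ of standard deviation

$$\eta_j=W2^{-j/2}.$$

Since $\partial_\omega\lambda_i=\|\psi_i1_B\|^2$, integration over $\omega$ gives, for any weight $F\ge0$,

$$\mathbb E\sum_i\delta(\lambda-\lambda_i)\|\psi_i1_B\|^2F=\mathbb E\,[D_B\,\delta(X_B-t_B)F].\tag{8}$$

Let $y_i(t)$ be the eigenvalues of $A_B-\omega-te_Be_B^T$. Let $\tau_i=-dy_i/dt$ be the squared overlaps of their eigenvectors with $e_B$. Then

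$$f_j(t):=\mathbb E\,\delta(X_j-t)=\mathbb E\sum_i\tau_i\phi_j(\lambda-y_i),\qquad 2^jr_j(t):=\mathbb E[D_j\delta(X_j-t)]=\mathbb E\sum_i\phi_j(\lambda-y_i),\tag{9}$$

$$\sum_i\tau_i=1,\qquad\sum_i\tau_i\,(y_i-\kappa_j+t)^2=\|v_\perp e_B\|^2 .\tag{10}$$

In particular $f_j\le1/\eta_j$.

By (8), $\rho=\mathbb E\,r_j(t_B)$, and each value of $r_{j+1}$ is an average of values of $r_j$. Thus $\bar r_j=\sup r_j$ decreases with $j$, and $\underline r_j=\inf r_j$ increases.

The eigenvalues for two values $t,t'$ interlace. On each side of $\lambda$, all but the nearest $y_i(t)$ can therefore be matched with distinct, closer eigenvalues $y_l(t')$. It follows that

$$\underline r_j\le\rho\le\bar r_j\le\min\{W^{-1},\ \underline r_j+2^{-j/2}W^{-1}\}.\tag{11}$$

Let $p_j=\mathbb P(|X_j|\le\kappa_j)$. Suppose that at every level $i\ge j$ the sibling of the block containing $B$ has $|X|\ge\kappa_i$. Then (7) gives $|t_B|\le\kappa_j$ by downward induction. Therefore

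$$\sum_{i\ge j}p_i\le\tfrac12\quad\Longrightarrow\quad\rho\ge\tfrac12\inf_{|t|\le\kappa_j}r_j(t).\tag{12}$$

Finally, let $\bar r_j^{\,h}$ be defined like $\bar r_j$, with the expectation restricted to $\operatorname{dist}(\lambda,\operatorname{spec}A_B)<h$.

**Lemma 1.** For any $m\le N$ and any $h_j\in(0,\infty]$,

$$P\ge2^{-m}\Big(1-\sum_{j\ge m}\Big[\frac{\kappa_j^2}{h_j^2}+\frac{p_j\,\bar r_j^{\,h_j}}\rho\Big]\Big)_+^2 .$$

*Proof.* Given an eigenvector, descend from the whole system to level $m$, always keeping the half with smaller $|X|$. By (6) and induction, the kept block of level $j$ has $|X'|\le\kappa_j$.

The masses on the two halves are proportional to $\|(A_{B'}-\lambda)^{-1}e_{B'}\|^2\ge\kappa_j^{-2}$ and $\|(A_{B''}-\lambda)^{-1}e_{B''}\|^2$. If $\lambda$ is at distance at least $h_j$ from $\operatorname{spec}A_{B''}$, the discarded mass is thus at most $\kappa_j^2/h_j^2$. In the remaining case apply (8) to $B''$. Since $X'$ is independent of the potential on $B''$, the average discarded mass is at most $p_j\bar r_j^{\,h_j}/\rho$.

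A vector with mass $\mu$ on $2^m$ sites has IPR at least $2^{-m}\mu^2$. Jensen's inequality completes the proof. ∎

## IV. Results

**Theorem.** For every $\alpha>1$ and all sufficiently small $W>0$, $P_{\min}(W)>0$. More precisely:

1. If $\alpha>3/2$, then $\;c\,W^{2/(2\alpha-3)}\le P_{\min}(W)\le C\,W^{2/(2\alpha-3)}$.
2. If $1<\alpha<3/2$, then
$$\lim_{W\to0}W^2\ln P_{\min}(W)=-\tfrac23\,S .$$
3. If $\alpha=3/2$, then $\;e^{-C/W^2}\le P_{\min}(W)\le e^{-c/W}$.

The lower bounds hold at every energy for all large $N$. The upper bounds hold for $\int_I\Pi\big/\int_I\rho$ on an interval $I$ that does not depend on $N$. The theorem therefore also holds if the limit $N\to\infty$ is taken before minimizing, whenever that limit exists.

At $\alpha=7/4$, Ref. [6] fitted $W_c=0.016(5)$ and $\pi_2=3.57(8)$. The exact values are $W_c=0$ and $\pi_2=4$. At $\alpha=3/2$ the fitted threshold was $0.684(7)$. There $P_{\min}$ stays positive but falls faster than any power, which a power-law fit can mistake for a threshold.

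The factor $2/3$ has a simple heuristic explanation. A band whose states occupy $\ell$ sites holds a fraction $1/\ell$ of all states. Its width is about $\ell^{-1/2}$, so its DOS is also about $\ell^{-1/2}$. Rare states with IPR of order one have DOS $\beta=e^{-S/W^2}$. At the center of the band,

$$P\approx\ell^{-1}+\beta\,\ell^{1/2}.$$

This is smallest at $\ell=\beta^{-2/3}$, where $P\approx\beta^{2/3}$. The main work in the proof is to show that no other energy does better, including those where infinitely many bands accumulate.

Appendix A proves the lower bound in part 1, and Appendix B proves all the upper bounds. Appendices C–E prove the remaining lower bounds.

## V. Conclusions

The minimum IPR of the Gaussian HAM has no threshold at positive disorder. Its weak-disorder law changes at spectral dimension four, from a power to an essential singularity. Above that dimension the exponent is two thirds of the action of the optimal fluctuation. Our bounds do not match at the marginal value $\alpha=3/2$, where the exact asymptotics remains open.

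## Appendix A: Lower bound for α > 3/2

Let $m$ be the first level with $\sum_{j\ge m}\kappa_j/\eta_j\le c_0$, where $c_0$ is a small constant. Then $2^{-m}\ge cW^{2/(2\alpha-3)}$.

Fix $j\ge m$. Let $d\eta_j$ be the distance from $\lambda$ to $\{y_i(0)\}$, and put $Z=\mathbb E\,e^{-(d-1)_+^2/2}$. For $|t|\le\kappa_j$ the eigenvalues move by at most $\eta_j$. Since $(d+1)^2/2\le(d-1)_+^2+4$, Eq. (9) and Jensen's inequality give

$$f_j(t)\le Z\phi_j(0),\qquad2^jr_j(t)\ge e^{-4}Z^2\phi_j(0).$$

Thus $p_j\le Z\kappa_j/\eta_j$, and (12) yields $2^j\rho\ge cZ^2/\eta_j$.

Take $h_j=\eta_j$. Every $y_i(t)$ counted in $\bar r_j^{\,h_j}$ lies at distance at least $(d-1)\eta_j$ from $\lambda$. The matching used for (11) then gives $\bar r_j^{\,h_j}\le\rho+2^{-j}Z/\eta_j$. Hence $p_j\bar r_j^{\,h_j}/\rho\le C\kappa_j/\eta_j$. For small $c_0$, Lemma 1 gives $P\ge2^{-m}/4$ at every energy.

## Appendix B: Upper bounds

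### 1. A truncated flow

Start at a level $k$ with $\tilde X=X$ evaluated on a potential $\tilde v$. This potential is Gaussian, possibly conditioned to lie in a ball on each level-$k$ block. Assume that $\|u\|_4^4\le C2^{-k}$ and $D\le2$ on these blocks.

Put $\theta=(1-2^{-\nu})/4$. Choose windows $w_j\le\theta\kappa_j/2$ with $\sum(w_j/\kappa_j)^2\le1$, and iterate

$$\tilde X_B=s-\frac{\hat d^{\,2}}{\max(s,\theta\kappa_j)}-a_{j+1}.$$

Here $s=(\tilde X'+\tilde X'')/2$, and $\hat d$ is $(\tilde X'-\tilde X'')/2$ clipped to $[-w_j,w_j]$. When neither cutoff acts, this is (6).

The two partial derivatives of this map are nonnegative. Their sum lies in $[1,1+Cw_j^2/\kappa_j^2]$, and the sum of their squares is at most $\frac12(1+Cw_j^2/\kappa_j^2)$. Therefore

$$|\nabla\tilde X_j|^2\le C2^{-j},\qquad1\le-\partial_\lambda\tilde X_j\le C .\tag{B1}$$

A 1-Lipschitz function of our Gaussian vector deviates from its mean by more than $s$ with probability at most $2e^{-s^2/2W^2}$. This remains true after conditioning on a convex set [13]. With $x_j=\mathbb E\tilde X_j$ we obtain

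$$\mathbb P(|\tilde X_j-x_j|>s)\le2e^{-cs^2/\eta_j^2},\qquad0\le(x_j-\kappa_j)-(x_{j+1}-\kappa_{j+1})\le C\eta_j^2/\kappa_j .\tag{B2}$$

Call a block *good* if all its proper sub-blocks of levels $i\ge k$ satisfy $|\tilde X-x_i|\le w_i/2$. If $x_i\ge2\theta\kappa_i$ at those levels, no cutoff acts in a good block. By (B1), this remains so when $\lambda$ is shifted by at most $c\min w_i$.

### 2. Counting the states of one band

Fix $n$ and choose $\lambda_*$ with $x_n(\lambda_*)=0$. By (B2), $x_j\ge\kappa_j-\kappa_n\ge4\theta\kappa_j$ for $j<n$. Define goodness at $\lambda_*$, and let $I=[\lambda_*-C'\eta_n,\lambda_*+C'\eta_n]$ with $C'$ large. In each case below, $|I|\le c\min_{j<n}w_j$.

Consider a good block of level $j\le n$ on which $v=\tilde v$. Throughout $I$ it has $\|u_B\|_4^4=|\nabla X_B|^2\le C2^{-j}$. Thus

$$\sum_{\lambda_i\in I}\|\psi_i1_B\|_4^4\le C2^{-j}\sum_{\lambda_i\in I}\langle e_B,\psi_i\rangle^2\le C2^{-j}.\tag{B3}$$

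Suppose that a level-$n$ block is of this kind with probability at least $0.9$. By (B1) and (B2), with probability at least $3/4$ the function $X_B$ has a zero in $I$, which is an eigenvalue of $A_B$. The operator $A_N$ differs from $\bigoplus A_B$ by a semidefinite operator of rank $2^{N-n-1}$. Hence

$$\int_I\rho\ge2^{-n}/4 .\tag{B4}$$

### 3. The cases α ≥ 3/2

Take $k=0$ and $\tilde v=v$.

- For $\alpha>3/2$, let $n$ be the last level with $\eta_n\le c_1\kappa_n$, and put $w_j=\sqrt{\eta_j\kappa_j}$.
- For $\alpha=3/2$, put $n=\lfloor c_1/W\rfloor$ and $w_j=\kappa_j/\sqrt n$.

In both cases, for small $c_1$ and $W$, (B2) and a union bound show that a block of level $j\le n$ fails to be good with probability at most $8^{j-n}/10$.

Partition each level-$n$ block into maximal good blocks and apply (B3). This gives

$$\int_I\Pi\le C4^{-n}+C\sum_{j<n}4^{-j}8^{j+1-n}\le C4^{-n}.$$

Together with (B4), $P_{\min}\le C2^{-n}$. This proves the upper bounds in parts 1 and 3.

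### 4. The case α < 3/2

Fix a small $\varepsilon>0$ and put

$$\beta=e^{-S/W^2},\qquad M=e^{\varepsilon/W^2}.$$

We write $a\lesssim b$ if $a\le M^Cb$ for small $W$, where the exponent $C$ depends only on $\alpha$. Other constants may depend on $\varepsilon$. We fix a large level $k$ depending on $\varepsilon$, set $\delta=\varepsilon2^{-k/2}$, and consider $|\lambda|\le\delta$.

Call a level-$k$ block *dirty* if $\|v\|>v_0:=(1-\varepsilon)\sqrt{2S}$ on it. Call a block *clean* if it contains no dirty block.

*Clean blocks of level $k$.* For $\chi\perp e_B$ we have $\langle\chi,K\chi\rangle\ge\kappa_k\|\chi\|^2$. By Hölder's inequality and (4),

$$\langle\chi,(A_B-\lambda)\chi\rangle\ge\tfrac\varepsilon2\langle\chi,K\chi\rangle .$$

For $\chi=u_B-e_B$, the left side equals $-\langle\chi,ve_B\rangle\le v_02^{-k/2}\|\chi\|$. Hence $\langle\chi,K\chi\rangle\le C2^{-k}/\kappa_k$. Using (4) again, for large $k$ we get

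$$\|u_B\|_4^4\le C2^{-k},\qquad D_B\le2,\qquad|X_B-\kappa_k+\lambda|\le C2^{-k/2}.\tag{B5}$$

The last bound follows by integrating $|\nabla X_B|=\|u_B\|_4^2$ from $v=0$.

*Dirty blocks.* In each term of (9), $2^k\omega^2=\|v\|^2-\|v_\perp\|^2$. On a dirty block this implies

$$(1+\|v\|^2)\,e^{-2^k\omega^2/2W^2}\le C\exp\!\big[(1-\varepsilon)(\|v_\perp\|^2-v_0^2)/2W^2\big].$$

The right side has mean $\lesssim\beta$. Also $(1+t^2)\tau_i\le C(1+\|v\|^2)$ by (10). Thus, uniformly in $t$,

$$\mathbb E[D_k\delta(X_k-t);\text{dirty}]\lesssim\beta,\qquad\mathbb E[\delta(X_k-t);\text{dirty}]\lesssim\frac\beta{1+t^2}.\tag{B6}$$

Obtain $\tilde v$ from $v$ by resampling each dirty block from the law conditioned to be clean. Then $\tilde v$ is independent of the set of dirty blocks and of their original potentials.

Use the windows $w_j=2^{-bj}$ with $b=(2\nu+1)/4\in(\nu,\frac12)$. By (B2), for large $k$ and all $j\le\nu^{-1}\log_2(\kappa_0/\beta)$,

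$$\mathbb P\big(\text{a level-}j\text{ block is not good, or }|\tilde X_j-x_j|>w_j/2\big)\le2^{j+2}e^{-c2^{k(1-2b)}/W^2}\le\beta^{20/\nu}.\tag{B7}$$

Take $n=\lfloor\frac23\log_2(1/\beta)\rfloor$. By (B2), $x_n(\lambda)\to-\lambda$ as $W\to0$, so $\lambda_*$ exists and $I\subset[-\delta,\delta]$. A level-$n$ block is clean and good with probability tending to one, so (B4) holds.

Level-$n$ blocks that are not good contribute at most $\beta^2$ to $\int_I\Pi$. Partition the others into dirty blocks and maximal clean blocks. There are three contributions.

- Clean blocks of level $n$ contribute at most $C4^{-n}$, by (B3).
- Dirty blocks contribute $\lesssim|I|\beta$, by (8) and (B6).
- A maximal clean block of level $j<n$ has a sibling that is not clean, which has probability $\lesssim2^j\beta$. Given the potential outside the block, the middle sum in (B3) has mean at most $|I|/\eta_j$, by (8). These blocks contribute $\lesssim|I|\beta2^{-j/2}$.

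Dividing by (B4) gives $P_{\min}\lesssim2^{-n}+2^{n/2}\beta\lesssim\beta^{2/3}$. Since $\varepsilon$ is arbitrary, this proves the upper bound in part 2.

## Appendix C: Distribution of the renormalized potentials

Let $\mathcal C_\zeta$ be the Cauchy density with center $\operatorname{Re}\zeta$ and width $\operatorname{Im}\zeta>0$. Cauchy laws are closed under inversion and under sums of independent variables. The map (6) therefore sends independent Cauchy variables to a Cauchy variable, and acts on the parameters $\zeta$ by the same formula.

**Lemma 2.** Let $W\le1$ and let $\lambda$ lie in a fixed compact set. Put $F_j(\vartheta)=(1+x^2)f_j(x)$, where $x=\tan\vartheta$.

(a) $F_j$ is bounded and Lipschitz, with constants $C\eta_j^{-6}$.

(b) If $F_k\ge\beta_-$, then $\|f_j\|_\infty\le C\eta_k^{-4}/\beta_-$ for all $j\ge k$.

*Proof.* Write $\eta=\eta_j$ and $g(w)=\mathbb E(X_j-w)^{-1}$ for $\operatorname{Im}w>0$. As in Ref. [14], shift the integration contour, here from $\omega$ to $\omega-i\eta$. This gives

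$$g(w)=\mathbb E\frac{Y}{\zeta-w},\qquad\zeta=X_j(\lambda+i\eta),\qquad|Y|=e^{1/2},\qquad\mathbb EY=1 .$$

The Schur complement formula gives $\operatorname{Im}\zeta\le-\eta$ and $|\zeta|\le C+\|ve_B\|+\|ve_B\|^2/\eta$. So $g$ extends analytically to $\operatorname{Im}w>-\eta$. For real $x$,

$$\frac{1+x^2}{|\zeta-x|^2}\le\frac{1+|\zeta|^2}{\eta^2}.$$

Differentiating $\pi F_j=\operatorname{Im}\mathbb E[Y(1+\zeta x)/(\zeta-x)]$ gives the Lipschitz bound. Boundedness follows from $\int F_j=1$.

For (b), take $j=k$. The same estimates give $|g'(x-iy)|\le C\eta^{-4}/(1+x^2)$ for $0\le y\le\eta/2$. Hence $\operatorname{Im}g\ge0$ on $\operatorname{Im}w\ge-\gamma$, where $\gamma=c\eta^4\beta_-$. So $g(w-i\gamma)$ is the Stieltjes transform of a probability measure, and $f_k$ is a mixture of Cauchy densities of width $\gamma$.

The half-plane $\operatorname{Im}\zeta\ge\gamma$ is preserved by (6), because its image under inversion is a disc and hence convex. Every later $f_j$ is therefore a mixture of Cauchy densities of width at least $\gamma$. ∎

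**Lemma 3.** In the setting of Appendix B.4, for large $k$, we have $F_k\gtrsim\beta$ and $\underline r_k\gtrsim\beta$. Consequently

$$\|f_j\|_\infty\lesssim1/\sigma_j\quad(j\ge k),\qquad\sigma_j:=\eta_j+\beta .\tag{C1}$$

*Proof.* First let $\lambda=0$. By (4), there are a finitely supported $\chi$ of zero sum and a potential $v^*=-\mathrm{const}\cdot\chi^2$ such that

$$\|v^*\|^2<2S+\varepsilon,\qquad\langle\chi,(K+v^*)\chi\rangle<0 .$$

Let $B$ be a level-$k$ block containing the support, and consider $T=A_B-\kappa_ke_Be_B^T$. For a small positive constant potential, $T$ is positive definite.

For $v=v^*-C'2^{-k}1_B$, the form of $T$ on $\operatorname{span}(\chi,e_B)$ has diagonal entries at most $-c$ and $-C'2^{-k}$. Its off-diagonal entry is $O(2^{-k/2})$. It is thus negative definite if $C'$ is large. So two eigenvalues of $T$ cross zero along the segment joining these two potentials. For large $k$, the segment lies in $\|v\|^2<2S+2\varepsilon$.

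Call $v$ singular if $A_B$ has a null vector of zero sum. Take a minimal sub-block carrying such a vector. Both of its halves then have $\det A=0$, so the singular set has codimension at least two. A small translation makes the segment avoid it.

Off the singular set, $\arctan X_B$ is a smooth map to the circle $\mathbb R/\pi\mathbb Z$. Its gradient $u_B^2/(1+X_B^2)$ is nonnegative and nonzero. The direction of the segment has strictly negative entries, so the map is strictly monotone along it. It takes the value $\arctan\kappa_k$ twice, and therefore covers the circle.

By compactness, $\arctan X_B$ pushes Lebesgue measure on a thin tube around the segment to a measure whose density is bounded below. On the tube $D_B\ge c(k)(1+X_B^2)$, and the Gaussian density is $\gtrsim\beta$. This proves both bounds at $\lambda=0$.

For $|\lambda|\le\delta$, translate the tube by $\lambda1_B$, which has norm at most $\varepsilon$. Finally, (C1) follows from Lemma 2(b) and $f_j\le1/\eta_j$. ∎

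The next lemma propagates upper bounds on tails. Let $\tilde X_B$ be a deterministic, finite and nonzero solution of (6) from level $l$ upward, with ratios $\tilde U$. Let $X_B$ be a random solution with independent data at level $l$. Put $z_B=\tilde X_B^2(1/X_B-1/\tilde X_B)$. Then (6) becomes

$$\frac1{z_B}=\frac1{\bar z}-\Gamma_B,\qquad\bar z=\frac{\tilde U'^2z'+\tilde U''^2z''}2,\qquad\Gamma_B=\frac{a_{j+1}}{\tilde X_B(\tilde X_B+a_{j+1})}.$$

Since $1/z=-1/(X-\tilde X)-1/\tilde X$, a density bound $\gamma/z^2$ for $z$ is equivalent to the bound $\gamma/(x-\tilde X)^2$ for $X$ at the corresponding points.

**Lemma 4.** For $1<q\le2$ there is $c_q>0$ with the following property. Put $R_j=Rq^{j-l}$. Suppose that at level $l$ each $z$ has density at most $\gamma/z^2$ on $|z|\ge R$. Suppose also that each of

$$\frac\gamma R,\qquad\max_{\text{level }l}\mathbb E\min\Big(\frac{|z|}R,1\Big),\qquad\sum_j\max_{\text{step }j}\big(|\tilde U^2-1|+R_j|\Gamma|\big)$$

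is at most $c_q$. Then at every level $j$, the density of $z$ is at most $2\gamma/z^2$ on $|z|\ge R_j$.

If the initial density bound holds for all $z\ne0$, the second quantity is at most $C(\gamma/R)\ln(R/\gamma)$.

*Proof.* Let $\gamma_j$ be the tail constant at level $j$. Let $\epsilon_j=\max\mathbb E\min(|z|/R_j,1)$, and let $\delta_j$ be the $j$th term of the sum. The variables $y=\tilde U^2z$ have tail constant $\gamma'=(1+\delta_j)\gamma_j$ beyond $R'=(1+\delta_j)R_j$.

If $\bar z=t$, one of $y',y''$ has modulus at least $|t|$. We use the elementary bound $(1-s/2)^{-2}\le1+3\min(|s|,1)$, valid for $|2-s|\ge1$. For $|t|\ge R'$, the density of $\bar z$ is then at most

$$\sum_{y=y',y''}2\,\mathbb E\Big[\frac{\gamma'}{(2t-y)^2};\ |2t-y|\ge|t|\Big]\le\frac{\gamma'(1+3\epsilon_j)}{t^2}.$$

Moreover,

$$\mathbb E\min(|\bar z|/R',1)\le\max\mathbb E\min(|y|/R',2)\le\epsilon_j+2\gamma_j/R_j .$$

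The last step translates $1/\bar z$ by at most $\delta_j/R_j$. For small $c_q$, it preserves the tail constant beyond $R_{j+1}$. It also gives $|z|/R_{j+1}\le q^{-1/2}|\bar z|/R'$ when $|\bar z|\le R'$. Thus

$$\gamma_{j+1}\le(1+\delta_j)(1+3\epsilon_j)\gamma_j,\qquad\epsilon_{j+1}\le q^{-1/2}\epsilon_j+C\gamma_j/R_j .$$

As long as $\gamma_j\le2\gamma$, we have $\sum\epsilon_j\le C(q)c_q$. For small $c_q$ this closes the induction. ∎

## Appendix D: Lower bound near the edge for α < 3/2

We keep the setting of Appendix B.4 and prove $P\gtrsim\beta^{2/3}$, uniformly in $|\lambda|\le\delta$. Let $m$ be the last level such that

$$|x_j-\kappa_j|\le\kappa_j/2\quad\text{and}\quad\kappa_j\ge M^{C_0}\beta\qquad\text{for all }k\le j\le m .$$

The constant $C_0=C_0(\alpha)$ is chosen large below. Note that $m\le C/W^2$.

### 1. The flow up to level m

Let $j\le m$, and condition on a potential $\tilde v$ outside the event in (B7). Apply Lemma 4 with $l=k$, the reference solution $\tilde X$, and $q=2^\varepsilon$. By (B6) we may take $\gamma\lesssim\beta$ and $R=M\gamma$. Then $R_j\le R_*:=M^{C_1}\beta$, with $C_1=C_1(\alpha)$.

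The last hypothesis holds for large $k$ and $C_0>C_1+1$, because $|\tilde U^2-1|\le Cw_j/\kappa_j$ and $|\Gamma|\le C/\kappa_j$. So the conditional density of $X_j$ is at most

$$2\gamma/(x-\tilde X_j)^2\qquad\text{on }|x-\tilde X_j|\ge2R_* .\tag{D1}$$

Put $\hat\sigma_j=\eta_j\sqrt{\ln(1/\eta_j)}+R_*$. By (B2) and (B7), after removing a mass $\eta_j^{20}$, the density of $X_j$ is at most $8\gamma/(x-x_j)^2$ on $|x-x_j|\ge C\hat\sigma_j$.

Average $F_j$ over arcs of length $\eta_j^{10}$ and use Lemma 2(a). The removed mass and the averaging change $F_j$ by $O(\eta_j^4)$. Hence $f_j\le C\hat\sigma_j/(x-x_j)^2$ in that range, after enlarging $C$. Combining this with (C1) gives

$$f_j\le M_j\,\mathcal C_{x_j+i\hat\sigma_j},\qquad M_j=C\hat\sigma_j\min(\eta_j^{-1},M^C/\beta)\lesssim1 .\tag{D2}$$

The exponents here do not depend on $C_0$.

### 2. The density of states

Fix a chain of blocks $B_k\subset B_{k+1}\subset\cdots$, with siblings $B_j'$. Call $B_j'$ *typical* if $|X-x_j|\le\hat w_j:=w_j+MR_*$. By (D1) and (B7), it fails to be typical with a probability $p_j'$ that satisfies $p_j'\lesssim\beta/w_j$ and $p_j'\le C/M$.

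Suppose that $B_k$ is clean and that all siblings below level $j\le m$ are typical. Then

$$|X_{B_j}-x_j|\le3\hat w_j,\qquad\langle u_{B_j},e_{B_k}\rangle^2\le4\cdot2^{k-j}.\tag{D3}$$

The first bound holds at level $k$ by (B5). One step of (6) turns a deviation $3\hat w_j$ into at most $2\hat w_j+C\hat w_j^2/\kappa_j$. This is less than $3\hat w_{j+1}$, since $\hat w_{j+1}\ge\hat w_j/\sqrt2$. The second bound follows from (6), because $\sum\hat w_j/\kappa_j$ is small.

In particular $X_{B_j}\ne0$. Now run (7) downward from $t_{B_j}=0$. If all siblings are typical, no clean block can have $X_{B_k}=t_{B_k}$, and (B6) gives $r_k(t_{B_k})\lesssim\beta$. Conditioning on the highest atypical sibling, we obtain

$$r_j(0)\le M^C\beta+\sum_{k\le i<j}p_i'\,\bar r_i .$$

Insert $\bar r_i\le r_i(0)+2^{-i/2}/W$ from (11). Since $\sum p_i'\le1/2$ and $\sum p_i'2^{-i/2}\lesssim\beta$, we find $r_j(0)\lesssim\beta$ for $j\le m$. Hence, for all $j\ge k$,

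$$\rho\le\bar r_j\lesssim\sigma_{\min(j,m)} .\tag{D4}$$

### 3. The flow beyond level m

We claim that there is a level $m_1\ge m$ with $2^{m_1-m}\lesssim1$ and the following property. Put $h_j=\sqrt{\kappa_j\kappa_{m_1}}$. For $j\ge m_1$ there are intervals $J_j\subset[-1/h_j,1/h_j]$ such that

$$|J_j|\lesssim\frac{\sigma_m}{\kappa_mh_j},\qquad\sum_{j\ge m_1}\mathbb P(1/X_j\notin J_j)\to0\quad\text{as }W\to0 .\tag{D5}$$

Suppose first that $\kappa_{m+1}<M^{C_0}\beta$. By (C1) we can choose $m_1$ with $\kappa_{m_1}\sup_{j\ge k}\|f_j\|_\infty\le1/M$. Then $J_j=[-1/h_j,1/h_j]$ satisfies (D5).

Otherwise, (B2) shows that $\Delta=x_m-\kappa_m$ obeys $\kappa_m/4\le|\Delta|\le\kappa_m/2$. Put $m_1=m+\lceil4/\nu\rceil$, so that $\kappa_{m_1}\le\kappa_m/16$. By (D2) and the invariance of Cauchy laws,

$$f_{m_1}(x)\le\frac{\gamma'}{(x-\kappa_{m_1}-\Delta)^2},\qquad\gamma'=M_m^{\,2^{m_1-m}}\hat\sigma_m\lesssim\sigma_m .$$

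We also have $\gamma'/\kappa_m\to0$. If $\eta_m\ge R_*$, this is because $\gamma'\le C\eta_m\ln^C(1/\eta_m)$ and $\eta_m/\kappa_m\le W2^{-m(1/2-\nu)}$. If $\eta_m<R_*$, then $\gamma'\le M^C\beta$, and we choose $C_0>C$.

Apply Lemma 4 with $l=m_1$, $\tilde X_j=\kappa_j+\Delta$, $q=2^{\nu/4}$ and $R=C\gamma'$. Here $\tilde U=1$ and $\sum R_j|\Gamma|\le C\gamma'/\kappa_m$. We obtain

$$\mathbb P(|z_j|>MR_j)\le Cq^{m_1-j}/M,\qquad\mathbb P(|X_j|\le h_j)\le C\gamma'h_j/\kappa_m^2 .$$

Let $J_j$ be the set of values of $1/X_j$ for which neither event occurs. This proves (D5).

### 4. Rare states remain small

Let $G=(A_N-\lambda)^{-1}$ and $\psi=Ge_{B_k}$. The quantity

$$D_{\rm out}=(X_{B_k}-t_{B_k})^2\,\|\psi1_{B_k^c}\|^2$$

depends only on the potential outside $B_k$. An eigenvector at $\lambda$ has mass $D_{B_k}/(D_{B_k}+D_{\rm out})\ge1/(1+D_{\rm out})$ on $B_k$. By (8) and Lemma 3,

$$\Pi\ge2^{-k}\,\underline r_k\,\mathbb E(1+D_{\rm out})^{-1}\gtrsim\beta\,\mathbb E(1+D_{\rm out})^{-1}.$$

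We show that $D_{\rm out}\lesssim1$ with probability tending to one. By (7) and Lemma 2(a), $1/t_{B_k}$ has density at most $C\eta_k^{-6}$. So $|X_{B_k}-t_{B_k}|\lesssim1$ with high probability, and it remains to bound the mass of $\psi$ outside $B_k$.

For $k\le j\le m$ we use two estimates. Each holds outside probability $M^{-C}$, for any prescribed $C$, at the cost of a larger exponent in $\lesssim$.

- For $\ell\lesssim1$ blocks of level $j$, the matrix $\langle e_B,Ge_{B'}\rangle$ has norm $\lesssim1/\sigma_j$. Its inverse is $\operatorname{diag}(X_B)$ plus an independent symmetric matrix. By Wegner's estimate [15], the expected number of eigenvalues of that inverse in $[-s,s]$ is at most $2s\ell\|f_j\|_\infty$. Now use (C1).
- $D_j\lesssim2^j\sigma_j^2$. Indeed, (D2) gives $\mathbb P(|X_j-x_j|>s)\lesssim\sigma_j/s$. Also $\mathbb E[D_j;|X_j-x_j|\le s]\le2^{j+1}s\,\bar r_j$, and (D4) bounds $\bar r_j$.

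For a level-$j$ block $B\ne B_j$, symmetry of $G$ gives

$$\|\psi1_B\|^2=\langle u_{B_j},e_{B_k}\rangle^2\,\langle e_B,Ge_{B_j}\rangle^2\,D_B .$$

By (D3) and the two estimates, this is $\lesssim1$. Apply it to the siblings of levels $j<m$ and to the other level-$m$ blocks in $B_{m_1}$. The mass on $B_{m_1}\setminus B_k$ is then $\lesssim1$. In the same way, $s_j:=\langle e_{B_j},\psi\rangle$ satisfies $s_{m_1}^2\lesssim2^{-m}\sigma_m^{-2}$.

For $j\ge m_1$, work on the event that every sibling has $1/X\in J_j$. Then $t_j:=t_{B_j}$ obeys $|t_j|\le\kappa_j$, as in the proof of (12). Moreover,

$$\psi1_{B_j'}=t_js_j(A_{B_j'}-\lambda)^{-1}e_{B_j'},\qquad s_{j+1}=2^{-1/2}s_j\,(1+t_j/X_{B_j'}).$$

Since $\sum\kappa_j/h_j\le C$, we get $s_j^2\lesssim2^{-j}\sigma_m^{-2}$. The mass on $B_j'$ is therefore $\lesssim\kappa_j^22^{-j}\sigma_m^{-2}D_j/X_j^2$, with $D_j,X_j$ those of $B_j'$. By (9), (D4) and (D5),

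$$\mathbb E[D_j/X_j^2;\ 1/X_j\in J_j]\le2^j\bar r_j|J_j|\lesssim\frac{2^j\sigma_m^2}{\kappa_mh_j}.$$

The resulting series $\sum\kappa_j^2/(\kappa_mh_j)$ is bounded. Markov's inequality completes the estimate of $D_{\rm out}$, and we conclude that

$$\Pi\gtrsim\beta .\tag{D6}$$

### 5. Completing the bound

If $\rho\le\beta^{1/3}/W$, then (D6) gives $P\gtrsim\beta^{2/3}$.

Otherwise (D4) forces $\eta_m\gtrsim\beta^{1/3}$, so $2^{m_1}\lesssim\beta^{-2/3}$. Put $n=\max\{m_1,\lceil\frac23\log_2(1/\beta)\rceil\}$. For $j\ge n$, (11) gives $\bar r_j\le2\rho$, while (D5) gives $\sum_{j\ge n}p_j\to0$. Lemma 1, with all $h_j=\infty$, now yields $P\ge2^{-n}/4\gtrsim\beta^{2/3}$.

## Appendix E: The remaining energies and the marginal case

Throughout this appendix $\alpha\le3/2$ and $W$ is small.

### 1. Two preliminary bounds

On any range $|\lambda|\le\Lambda$ there is $L=L(\Lambda)$ such that

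$$F_1\ge e^{-L/W^2},\qquad\rho\ge\underline r_1\ge e^{-L/W^2}.\tag{E1}$$

To see this, apply the tube argument of Lemma 3 to the segment $X'=s+1$, $X''=s-1$, $|s|\le2$. Along it, $X_1=s-1/s-a_1$ covers the projective line.

Next, fix a level $l$ and put $h=C_*\kappa_l$, with $C_*$ large. Assume $|\lambda|\ge C_*h$ and $W2^{l/2}\le h$, and let $\bar f=\sup_{|x|\le h}f_l(x)$. Equations (9) and (10) give

$$f_l(x)\le\frac{CW2^{l/2}}{(x-\kappa_l+\lambda)^2}.$$

Lemma 4 therefore applies with $\tilde X_j=\kappa_j-\lambda$, $q=2^{\nu/4}$, $R=4\lambda^2/h$ and $\gamma=C\lambda^2\bar f$. Indeed, $|z|\ge R$ implies $|X|\le h$, and the three quantities in the lemma tend to zero as $C_*\to\infty$. Using (12) as well, we obtain

$$p_j\le C\bar f\kappa_j\quad(j\ge l),\qquad\rho\ge\tfrac12\inf_{|t|\le h}r_l(t).\tag{E2}$$

### 2. Large energies

Let $|\lambda|\ge\Lambda$, with $\Lambda$ large, and take $l=0$. Since $f_0=r_0$ is Gaussian, $\bar f/\rho\le2e^{C|\lambda|/W^2}$.

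Use Lemma 1 with $m=0$ and $h_j=|\lambda|/4$. The event defining $\bar r_j^{\,h_j}$ forces $\max|v_x|\ge|\lambda|/2$ on the block. Applying (8) to single sites gives

$$\bar r_j^{\,h_j}\le CW^{-1}\min(1,2^je^{-\lambda^2/8W^2})\le CW^{-1}2^{\nu j/2}e^{-\nu\lambda^2/16W^2}.$$

By (E2), the sum in Lemma 1 is at most $1/2$ for large $\Lambda$. So $P\ge1/4$.

### 3. Intermediate energies for α < 3/2

Let $\delta\le|\lambda|\le\Lambda$, and fix a large $l$. Let $d_t$ be the distance from $\lambda$ to $\{y_i(t)\}$ at level $l$. By (9),

$$f_l(x)\le\mathbb E\,\phi_l(d_x),\qquad2^lr_l(t)\ge\mathbb E\,\phi_l(d_t).$$

Put $L'=2\sqrt{L+1}$. By (E1), configurations with $\|v_\perp\|>L'$ or $d_x>2^{-l/2}L'$ contribute at most $\rho$ to $\mathbb E\,\phi_l(d_x)$.

On the other configurations, follow the eigenvalue nearest to $\lambda$ as the boundary condition moves from $x$ to $t$ within $[-h,h]$. By (10), its speed is at most $4\cdot2^{-l}L'^2/\delta^2$. Hence $2^l(d_t^2-d_x^2)\le2\varepsilon$ for large $l$, that is, $\phi_l(d_x)\le M\phi_l(d_t)$.

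Together with (E2), this gives $\bar f\lesssim\rho$. Therefore $p_j\bar r_j/\rho\lesssim\kappa_j$, and Lemma 1 with $h_j=\infty$ gives $P\gtrsim1$.

With Appendix D and the bound for large energies, we have $P\gtrsim\beta^{2/3}$ on all of $\mathbb R$. Letting $\varepsilon\to0$ completes the proof of part 2.

### 4. The case α = 3/2

For $|\lambda|\le\Lambda$, (E1) and Lemma 2(b) give $\|f_j\|_\infty\le e^{C/W^2}$ for all $j\ge1$. Hence $p_j\bar r_j/\rho\le\kappa_je^{C/W^2}$. Lemma 1, with $h_j=\infty$ and $m$ a large multiple of $W^{-2}$, gives $P\ge e^{-C/W^2}$. Large energies were treated above, so part 3 follows. ∎
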